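\documentclass[leqno]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Zeros of Dirichlet series with periodic coefficients in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a Dirichlet series with periodic coefficients which is not the product of a Dirichlet polynomial and a Dirichlet L-function. Saias and Weingartner showed that $F$ has $\asymp T$ zeros up to height $T$ in each strip $1/2<\sigma_1<\R s<\sigma_2\le 1+\eta$. We localize their lower bound to intervals of the least possible length. Put $\kappa=\frac{2}{\pi}\max(1-\sigma_2,0)$. We show that every long interval of ordinates below $T$ carries its expected share of zeros, up to a loss of $\kappa\log\log\log T$ in its length, unless one of the underlying L-functions vanishes to the right of $\sigma_1$ in that interval. For $\sigma_2<1$, and for a class of series that includes the Hurwitz and Davenport--Heilbronn functions, we prove unconditionally that $\kappa$ is best possible, and that the proportion of zero-free intervals of length $H$ is $\exp(-\exp\exp((1+o(1))H/\kappa))$. If the L-functions have no zeros with $\R s>\sigma_1$, the largest gap between the ordinates is therefore asymptotic to $\kappa\log\log\log T$.
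\end{abstract}

\section{Introduction}

A Dirichlet series with periodic coefficients usually has many zeros to the right of the critical line. This is made precise by the following result \cite[Theorem 4]{SW}.

\begin{known}[Saias and Weingartner]
Suppose that the Dirichlet series $F$ has periodic coefficients and is not the product of a Dirichlet polynomial and a Dirichlet L-function. There is an $\eta>0$ such that, whenever $1/2<\sigma_1<\sigma_2\le 1+\eta$ and $T$ is large, $F$ has $\asymp T$ zeros with $\sigma_1<\R s<\sigma_2$ and $|\I s|\le T$, counted with or without multiplicity.
\end{known}

In this paper we ask how short the range of $\I s$ can be made. For the lower bound, the answer turns out to be an explicit multiple of $\log_3T:=\log\log\log T$.

By \cite[Theorem 1]{SW}, the series in question can be written as
\begin{equation*}
F(s)=\sum_{j=1}^J P_j(s)L_j(s),\qquad J\ge2,
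\end{equation*}
where the $P_j$ are non-zero Dirichlet polynomials and the $L_j(s)=L(s,\psi_j)$ belong to distinct primitive characters. We fix such an $F$, with its $\eta$, and real numbers $1/2<\sigma_1<\sigma_2$. We put
\begin{equation*}
\kappa=\frac{2}{\pi}\max(1-\sigma_2,0).
\end{equation*}
Let $N(t,H)$ and $N'(t,H)$ count the zeros of $F$ in
\begin{equation*}
\sigma_1<\R s<\sigma_2,\qquad t<\I s<t+H,
\end{equation*}
with and without multiplicity. Let $Z(t,H)$ be the number of points with $\R s>\sigma_1$ and $t<\I s<t+H$ at which some $L_j$ has a zero or a pole. Let $\Theta$ be the supremum of the real parts of the zeros of the $L_j$.

Our lower bounds hold for every $F$. To show that they are sharp we need the condition
\begin{equation}\tag{$*$}
\text{some $P_j$ is bounded away from $0$ in } \sigma_1\le\R s\le\sigma_2 .
\end{equation}
It holds in every strip for the linear combinations of L-functions to a common modulus $q$. These include the Davenport--Heilbronn function and the Hurwitz functions $q^{-s}\zeta(s,a/q)$ with $q\ge3$ and $(a,q)=1$.

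Let the $\omega(p)$ be independent and uniformly distributed on the unit circle, and extend $\omega$ completely multiplicatively. Replacing $n^{-s}$ by $\omega(n)n^{-s}$ in the $P_j$ and in the Euler products gives a random function $F_\omega$, almost surely holomorphic in $\R s>1/2$. Let $c$ and $c'$ be its expected numbers of zeros in $\sigma_1<\R s<\sigma_2$, $0<\I s<1$, with and without multiplicity. Our first result identifies these as the mean densities of the zeros of $F$.

\begin{theorem}\label{thm1}
We have $c'\le c<\infty$, and $c'>0$ if $\sigma_1<1+\eta$. If $(*)$ holds, then $c'=c$, and both $N(0,T)$ and $N'(0,T)$ are $cT+o(T)$.
\end{theorem}

Next we bound the number of zeros in an individual interval from below.

\begin{theorem}\label{thm2}
For each $\eps>0$ there is a constant $C_\eps$ such that, for $T\ge16$ and $-T\le t<t+H\le T$,
\begin{equation*}
N(t,H)\ge c\,\Big\{(1-\eps)H-\big(1+Z(t,H)\big)\big(\kappa\log_3T+C_\eps\big)\Big\}.
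\end{equation*}
The same holds with $N'$ and $c'$ in place of $N$ and $c$.
\end{theorem}

In the other direction, intervals with too few zeros do occur, and we can say how often.

\begin{theorem}\label{thm3}
Suppose that $\sigma_2<1$ and that $(*)$ holds. Fix $0\le\theta<1$ and $0<\eps<1$, and let $\Pi(T,H)$ be the proportion of $t\in[T,2T]$ for which $N(t,H)\le\theta cH$. Then
\begin{equation*}
\Pi(T,H)=\exp\left(-\exp\exp\left((1+o(1))\frac{(1-\theta)H}{\kappa}\right)\right)
\end{equation*}
as $H\to\infty$, uniformly for $(1-\theta)H\le(1-\eps)\kappa\log_3T$. The same holds with $N'$ in place of $N$.
\end{theorem}

None of these theorems assumes anything about the zeros of the $L_j$. Together they give our main result. Let $G(T)$ be the length of the longest open subinterval of $[0,T]$ containing no ordinate of a zero of $F$ in the strip $\sigma_1<\R s<\sigma_2$.

\begin{theorem}\label{thm4}
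\begin{enumerate}
\item[(i)] If $\Theta\le\sigma_1$ and $(*)$ holds, then
\begin{equation*}
\min_{T\le t\le2T}N(t,H)=c\,\max\big(H-\kappa\log_3T,\,0\big)+o(H)
\end{equation*}
as $H\to\infty$, uniformly for $T\ge H$. The same holds for $N'$.
\item[(ii)] Let $\Theta<\sigma_2$ and $\sigma_1<1+\eta$. If $\sigma_2\ge1$, then $G(T)$ is bounded. If $\sigma_2<1$, then
\begin{equation*}
G(T)\le\Big(\frac{2}{\pi}(1-\sigma_2)+o(1)\Big)\log\log\log T,
\end{equation*}
with equality when $(*)$ holds.
\end{enumerate}
\end{theorem}

The upper bound of Saias and Weingartner cannot be localized nearly as far.

\begin{theorem}\label{thm5}
\begin{enumerate}
\item[(i)] If $\sigma_1<1$, there is a $\delta>0$ such that $N'(t,1)\ge(\log t)^\delta$ for some arbitrarily large $t$.
\item[(ii)] If $\Theta<\sigma_1$, there is a $B$ such that $N(t,H)\ll H$ for large $t$ and $(\log t)^B\le H\le t$. If $(*)$ holds as well, then $N(t,H)$ and $N'(t,H)$ are $cH+o(H)$ in this range.
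\end{enumerate}
\end{theorem}

\begin{remark}
The preprint \cite{OAI} states that no Dirichlet L-function vanishes in $\R s>7/8$, so that $\Theta\le7/8$. A proof of the Generalized Riemann Hypothesis for Dirichlet L-functions has since been announced \cite{Alp}. Granting it, $\Theta=1/2$, and the conditions on $\Theta$ in Theorems \ref{thm4} and \ref{thm5} hold for every strip. We have not checked these works, and our proofs do not use them.

Condition $(*)$ cannot be dropped, even for coprime $P_j$: see the example at the end of Section 8. We do not determine $G(T)$ in all the cases where $(*)$ fails, nor the best exponents in Theorem \ref{thm5}.
\end{remark}

Theorem \ref{thm1} belongs to a well-known circle of ideas, and is included to identify the constants. Such formulas go back to Borchsenius and Jessen \cite{BJ}. For linear combinations of L-functions see Lee \cite{Lee} and Lamzouri and Lee \cite{LL}. We use the random model as in Bagchi \cite{Bag}, and we take the positivity of $c'$ from \cite{SW}.

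For $\sigma_2>1$, the boundedness of the gaps already follows from \cite{SW} and almost periodicity. For $\sigma_2\le1$, the earlier work closest to Theorems \ref{thm2} and \ref{thm4} concerns universality in short intervals, which produces zeros through Rouch\'e's theorem. For $\zeta(s)$ this was begun by Laurin\v{c}ikas \cite{Lau} and extended to $H\ge T^{1273/4053}$ in \cite{AG}. Under the Riemann Hypothesis, Lee and Pa\'nkowski \cite{LP} reached $H=(\log T)^B$. Theorem \ref{thm5}(ii) is a routine counterpart of their result. To go below a power of $\log T$ we argue in the reverse direction, and show that a shortage of zeros of $F$ forces the functions $\log(L_j/L_1)$ to be small. The tool is the Wronskian method of Cartan \cite{Car28,Car33}. The triple logarithm then comes from harmonic measure in a long thin rectangle, much as in Littlewood's theorem on gaps between the zeros of $\zeta(s)$ \cite[Section 9.12]{Tit}.

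Theorem \ref{thm3} requires an effective form of universality on long rectangles, with the right constant in the exponent. For effective joint universality on a fixed set, see Nakai \cite{Nak}. Our Lemma \ref{lem10} starts from the duality argument of \cite{Bag}, including its use of Markov's inequality, and finishes with an estimate for a Cauchy transform. Theorem \ref{thm5}(i) rests on large values of the kind found by Montgomery \cite{Mon77}.

\section{Preparation for Theorem 1}

Implied constants may depend on $F$, $\sigma_1$, $\sigma_2$ and any parameters that are fixed. The letters $C$ and $\delta$ denote positive constants of the same kind, which may change from line to line. We write rectangles as products of intervals and put $Q=(\sigma_1,\sigma_2)\times(0,1)$. For a set $R$, let $N_F(R)$ and $N'_F(R)$ count the zeros of $F$ in $R$ with and without multiplicity. Let $q$ be the least common multiple of the conductors of the $\psi_j$. Put
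\begin{equation*}
g_j=\log\frac{L_j}{L_1}=\sum_{n\ge2}\frac{b_j(n)}{n^s},\qquad
g_{j,y}=\sum_{2\le n\le y}\frac{b_j(n)}{n^s},\qquad
f=\frac{F}{L_1}=\sum_{j=1}^JP_je^{g_j}.
\end{equation*}
Here $b_j(n)=(\psi_j(n)-\psi_1(n))\Lambda(n)/\log n$, so that $g_1=0$ and $|b_j(n)|\le2$. We write $|g|=\max_j|g_j|$. The half-strip
\begin{equation*}
S(\alpha,\tau,h)=\{s:\R s>\alpha,\ |\I s-\tau|<h\}
\end{equation*}
is called \emph{regular} if it contains no zero or pole of any $L_j$. The $g_j$ continue holomorphically to a regular half-strip $S$, and we then set $\|g\|_S=\sup_S|g|$. If $S$ is not regular, we set $\|g\|_S=\infty$.

Define $a_{jk}$ by $(P_je^{g_j})^{(k)}=a_{jk}e^{g_j}$, and let
\begin{equation*}
\Delta=\det(a_{jk})_{1\le j\le J,\ 0\le k<J}.
\end{equation*}
The functions $P_jL_j$ are linearly independent by \cite[Theorem 1]{SW}. Hence neither $f$ nor the normalized Wronskian $\Delta$ vanishes identically. Both are Dirichlet series, absolutely convergent for $\R s>1$, so their first non-zero terms dominate far to the right. We can thus fix $\sigma_*>\sigma_2+2$ such that, uniformly in $\omega$,
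\begin{equation}\label{base}
|F|,\ |f|,\ |f_\omega|,\ |\Delta|\gg1\qquad(\R s=\sigma_*).
\end{equation}

We use the following classical facts \cite{Mon71,Tit}. For fixed $\alpha>1/2$, each $L_j$ has $O(T^{1-\delta})$ zeros with $\R s>\alpha$, $|\I s|\le T$. Uniformly for $\sigma\ge\alpha$ we have
\begin{equation*}
L_j(\sigma+it)\ll|t|\quad(|t|\ge1),\qquad \int_{1\le|t|\le T}|L_j(\sigma+it)|^2\,dt\ll T .
\end{equation*}
Finally, $\int_I|\sum_{n\le X}a_nn^{-it}|^2dt\ll(|I|+X)\sum|a_n|^2$ for every interval $I$.

We shall often apply the mean value inequality for $|u|^2$ on small discs in the following form. If $u$ is a random holomorphic function on $\R s>1/2$, and $y,h\ge1$, then for fixed $\alpha>1/2$
\begin{equation}\label{sup}
\E|u(s)|^2\ll\sum_{n>y}n^{-2\R s}\ \text{ for all $s$}\quad\Longrightarrow\quad
\E\sup_{S(\alpha,0,h)}|u|^2\ll hy^{-\delta}.
\end{equation}

\begin{lemma}\label{lem1}
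Let $D$ be an open rectangle whose side lengths lie between two fixed positive constants. Let $K\subset D$ be a closed rectangle at distance at least $d$ from $\partial D$, where $0<d\le1/2$, and let $u$ be holomorphic in $D$. The following hold with implied constants at most $d^{-C}$.
\begin{enumerate}
\item[(a)] If $\R u\le A$ in $D$, then $|u(s)-u(s')|\ll A-\R u(s')$ for $s,s'\in K$.
\item[(b)] If $|u|\le1$ in $D$ and $\max_K|u|\ge e^{-A}$, then $u$ has $O(A)$ zeros in $K$, and $\iint_K\log(1/|u|)\ll A$.
\item[(c)] If $u$ is bounded and has exactly $m$ zeros in $D$, then $u=\mathcal Be^\phi$ with $\mathcal B,\phi$ holomorphic, $|\mathcal B|\le1$, $|e^\phi|\le\sup|u|$ and $\iint_D\log(1/|\mathcal B|)\ll m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hyperbolic density of $D$ is at most $2/\operatorname{dist}(s,\partial D)$. Joining the points of $K$ to the centre of $D$, we see that $K$ has hyperbolic diameter $O(\log(1/d))$. So a conformal map $\chi$ from $D$ onto the unit disc, sending a given point of $K$ to $0$, satisfies $|\chi|\le1-d^C$ on $K$. Cauchy's estimate for $\chi^{-1}$ gives $|\chi'|\gg d^C$ there. Now (a) is the Borel--Carath\'eodory inequality and (b) follows from Jensen's formula. In (c) take for $\mathcal B$ the finite Blaschke product in $\chi$ with the same zeros $\rho$ as $u$, and note that $\log(1/|\mathcal B(s)|)\le\sum_\rho\log(\operatorname{diam}D/|s-\rho|)$.
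\end{proof}

By \eqref{base} and Lemma \ref{lem1}(b), for fixed $1/2<\alpha<\sigma_1$,
\begin{equation}\label{jensen}
N_F(\overline Q+i\tau)\ll1+\|g\|_{S(\alpha,\tau,2)},\qquad N_F(\overline Q+i\tau)\ll\log(|\tau|+2).
\end{equation}

\begin{lemma}\label{lem2}
Fix $1/2<\alpha'<\alpha$.
\begin{enumerate}
\item[(i)] If $S(\alpha',\tau,2)$ is regular, then $\|g\|_{S(\alpha,\tau,1)}\ll\log(|\tau|+2)$.
\item[(ii)] For large $T$, $M\ge1$ and $1\le h\le T/4$, the set of $\tau$ with $T\le|\tau|\le3T$ and $\|g\|_{S(\alpha,\tau,h)}>M$ has measure $\ll hT(e^{-\delta M}+T^{-\delta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\alpha\le1$. Let $V(\tau)$ be the supremum of $\max_j|L_j|$ on the rectangle $((\alpha+\alpha')/2,4)\times(\tau-3/2,\tau+3/2)$. If $S(\alpha',\tau,2)$ is regular, Lemma \ref{lem1}(a), with $u=\log L_j$ and $s'=2+i\tau$, gives
\begin{equation*}
\|g\|_{S(\alpha,\tau,1)}\ll1+\log^+V(\tau).
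\end{equation*}
Since $V(\tau)\ll|\tau|+2$ in this case, we get (i). In the range $T/2\le|\tau|\le4T$, the half-strip $S(\alpha',\tau,2)$ is regular outside a set of measure $O(T^{1-\delta})$. On the same range $\int V^2\ll T$, by subharmonicity and the mean square bound. Chebyshev's inequality gives (ii), on covering $S(\alpha,\tau,h)$ by $O(h)$ half-strips $S(\alpha,\tau+k,1)$.
\end{proof}

Fix a smooth function $v:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $g_j^X(s)=\sum_nb_j(n)v(n/X)n^{-s}$.

\begin{lemma}\label{lem3}
Fix $1/2<\alpha'<\alpha$ and $B\ge1$. There is a $B'\ge1$ such that, if $U\ge4$, $X=U^{B'}$ and $\|g\|_{S(\alpha',\tau,U)}\le U^B$, then $g_j-g_j^X\ll1/U$ on $S(\alpha,\tau,U/2)$.
\end{lemma}

\begin{proof}
The Mellin transform $\tilde v$ decays faster than any power in vertical strips. Its only pole is at $0$, and is simple with residue $1$. In
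\begin{equation*}
g_j^X(s)=\frac1{2\pi i}\int_{\R z=1}g_j(s+z)\tilde v(z)X^z\,dz
\end{equation*}
move the part $|\I z|\le U/4$ of the contour to $\R z=\alpha'-\alpha$. This gives $g_j^X(s)-g_j(s)\ll_AU^B(X^{\alpha'-\alpha}+XU^{-A})$ for every $A$. Choose first $B'$ and then $A$ large.
\end{proof}

In the next two lemmas, limits are taken along a sequence of real random variables $\tau$ and events $E$.

\begin{lemma}\label{lem4}
Let $D$ and $R$ be fixed open rectangles with $\overline R\subset D$ and $\overline D\subset\{\R s>1/2\}$. Suppose that
\begin{enumerate}
\item[(i)] $(p^{-i\tau})_{p\le y}$ converges in law to $(\omega(p))_{p\le y}$ for every fixed $y$;
\item[(ii)] $\Prob(E)\to1$, on $E$ the set $D+i\tau$ lies in a regular half-strip, and for each $j$
\begin{equation*}
\lim_{y\to\infty}\limsup\ \E\Big[1_E\sup_{D+i\tau}|g_j-g_{j,y}|^2\Big]=0 .
\end{equation*}
\end{enumerate}
Then $\liminf\E N_F(R+i\tau)\ge\E N_{F_\omega}(R)$, and likewise for $N'$. If moreover $\E[1_EN_F(\overline R+i\tau)^2]\ll1$, then
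\begin{equation*}
\limsup\E\big[1_EN_F(\overline R+i\tau)\big]\le\E N_{F_\omega}(\overline R).
\end{equation*}
\end{lemma}

\begin{proof}
By (i), for fixed $y$, the shifts by $i\tau$ of the $P_j$ and $g_{j,y}$ converge jointly in law to their twists by $\omega$. By \eqref{sup}, the analogue of (ii) holds for the twists. Hence $f(\cdot+i\tau)$, redefined as $1$ outside $E$, converges in law to $f_\omega$ in the space of holomorphic functions on $D$ \cite[Theorem 3.2]{Bil}. By \eqref{base}, $f_\omega\not\equiv0$. At such functions, Hurwitz's theorem shows that both counts of zeros in $R$ are lower semicontinuous, and that the count with multiplicity in $\overline R$ is upper semicontinuous. The claims follow from the portmanteau theorem. For the last one, the second moment provides uniform integrability.
\end{proof}

\begin{lemma}\label{lem5}
Let $\alpha',\alpha,B,B'$ be as in Lemma \ref{lem3}. Let $U\to\infty$, and let $\tau$ be uniformly distributed on an interval $I$ with $|I|\ge U^{B'}$. Suppose that $\Prob(E)\to1$ and that $\|g\|_{S(\alpha',\tau,U)}\le U^B$ on $E$. Then the hypotheses (i) and (ii) of Lemma \ref{lem4} hold for $D\subset S(\alpha,0,2)$, and $\E[1_E\|g\|^2_{S(\alpha,\tau,2)}]\ll1$.
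\end{lemma}

\begin{proof}
Weyl's criterion gives (i). Let $X=U^{B'}$ and $1\le y\le X/2$. The mean value theorem and \eqref{sup} give $\E\sup_{S(\alpha,\tau,2)}|g_j^X-g_{j,y}|^2\ll y^{-\delta}$. Now apply Lemma \ref{lem3}, taking $y=1$ for the last assertion.
\end{proof}

\section{Proof of Theorem 1}

Let $\bar c=\E N_{F_\omega}(\overline Q)$. This is finite, by \eqref{sup} and the analogue for $F_\omega$ of the first bound in \eqref{jensen}.

Fix $1/2<\alpha'<\alpha<\sigma_1$. Let $\tau$ be uniform on $[T,2T]$, let $U=\log T$, and let $E$ be the event $\|g\|_{S(\alpha',\tau,U)}\le U^2$. By Lemma \ref{lem2}, $\Prob(E)=1-O(T^{-\delta})$. By \eqref{jensen}, the complement of $E$ contributes $o(1)$ to $\E N_F(\overline Q+i\tau)$. Lemmas \ref{lem4} and \ref{lem5}, with \eqref{jensen} and a dyadic summation, therefore give
\begin{equation}\label{global}
(c'-o(1))T\le N'(0,T)\le N(0,T)\le(\bar c+o(1))T .
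\end{equation}
The same holds for negative ordinates.

The law of $F_\omega$ is invariant under vertical shifts. By Fubini's theorem, a given horizontal line therefore almost surely contains no zero of $F_\omega$. If $\sigma_1<1+\eta$, apply \eqref{global} to a closed substrip of $\sigma_1<\R s<\min(\sigma_2,1+\eta)$. The theorem of Saias and Weingartner shows that $\bar c>0$ for this substrip. Hence $c'>0$.

Now assume $(*)$, say for $P_1$. By \eqref{global}, it remains to show that almost surely $F_\omega$ has no zero on $\partial Q$ and no multiple zero in $Q$. We follow the method of Jessen and Wintner \cite{JW}. Choose $4J+1$ large primes in each reduced class modulo $q$, none of them occurring in the $P_j$, and condition on $\omega$ at all other primes. We claim that $(\log L_j(s,\omega))_{j\le J}$ then has a bounded density in $\mathbb C^J$, uniformly for $s\in\overline Q$.

Let $\xi\in\mathbb C^J$. By orthogonality, $\Xi=\sum_j\overline{\xi_j}\psi_j(a)$ satisfies $|\Xi|\ge|\xi|$ for some reduced class $a$. A chosen prime $p\equiv a \pmod q$ contributes to the characteristic function at $\xi$ the mean value of $e^{i\phi(x)}$ over $[0,2\pi]$, where
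\begin{equation*}
\phi(x)=\R\big(\Xi p^{-s}e^{ix}\big)+O\big(|\xi|p^{-2\R s}\big).
\end{equation*}
The error term obeys the same bound after one or two differentiations. As $p$ is large, the circle splits into four arcs, on each of which $|\phi'|$ or $|\phi''|$ is $\asymp_p|\xi|$. Integration by parts and the second derivative test show that the mean value is $O_p(|\xi|^{-1/2})$. The characteristic function is thus $O(|\xi|^{-2J-1/2})$, and the claim follows.

By Kronecker's theorem, $|P_1(s,\omega)|\gg1$ on $\overline Q$ for all $\omega$. Let $E_A$ be the event that all the $|\log L_j(\cdot,\omega)|$ are at most $A$ on a fixed small neighbourhood of $\overline Q$. Integrating first over the coordinate $\log L_1$, we get
\begin{equation*}
\Prob\big(E_A\text{ and }|F_\omega(s)|\le r\big)\ll_Ar^2\qquad(s\in\overline Q,\ r>0).
\end{equation*}
On $E_A$, a zero on $\partial Q$ forces $|F_\omega|\ll_Ar$ at one of $O(1/r)$ prescribed points. A multiple zero in $Q$ forces $|F_\omega|\ll_Ar^2$ at one of $O(r^{-2})$ prescribed points. These events have probability $O_A(r)$. Letting $r\to0$ and then $A\to\infty$ gives $c'=c=\bar c$.

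\section{Preparation for Theorem 2}

The first lemma is a Harnack inequality for $|g|$ in a region where $F$ has few zeros.

\begin{lemma}\label{lem6}
Let $\alpha$ lie in a fixed compact subset of $[\sigma_1,\sigma_2)$, and let $1\le h\le2$, $M\ge3$ and $0<d\le1/2$. Suppose that
\begin{equation*}
\|g\|_{S(\alpha,\tau,h)}\le M,\qquad N'(\tau-h,2h)\le\nu .
\end{equation*}
Let $K$ be the set of points of $D=(\alpha,\sigma_2)\times(\tau-h,\tau+h)$ at distance at least $d$ from $\partial D$. Then
\begin{equation*}
|g(s)|\le d^{-C}\big(\nu+\log M+|g(s')|\big)\qquad(s,s'\in K).
\end{equation*}
\end{lemma}

\begin{proof}
In this proof, implied constants may be as large as $d^{-C}$. We may suppose that $d$ is small. For $1\le m\le5$ let $D_m$ be the set of points of $D$ at distance more than $md/6$ from $\partial D$. Put $A=\nu+\log M$.

The $a_{jk}$ are polynomials in derivatives of $P_j$ and $g_j$. By Cauchy's estimates, $\log|a_{jk}|\le O(\log M)$ in $S(\alpha+d/12,\tau,h-d/12)$. From \eqref{base} and Lemma \ref{lem1}(b), $\Delta$ has $O(\log M)$ zeros in $D_1$, and
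\begin{equation}\label{Delta}
\iint_{D_1}\big|\log|\Delta|\big|\ll\log M .
\end{equation}
Since $f^{(k)}=\sum_ja_{jk}e^{g_j}$, Cramer's rule gives
\begin{equation}\label{cramer}
\Delta e^{g_j}=\sum_{k=0}^{J-1}\Delta_{jk}f^{(k)},
\end{equation}
where the cofactors satisfy $\log|\Delta_{jk}|\le O(\log M)$ in $D_1$. A zero of $f$ of order $r\ge J$ is thus a zero of $\Delta$ of order at least $r-J+1$. Hence $f$ has $O(A)$ zeros in $D_1$, counted with multiplicity. Write $f=\mathcal Be^\phi$ in $D_1$, as in Lemma \ref{lem1}(c). Then $\R\phi\le M+O(1)$.

By \eqref{Delta}, $\log|\Delta|\ge-O(\log M)$ at some point of $K$. Using \eqref{cramer} with $j=1$ and Cauchy's estimates, we find a point of $D_2$ where
\begin{equation*}
\R\phi\ge\log|f|\ge-O(\log M).
\end{equation*}
By Lemma \ref{lem1}(a), $\phi$ varies by $O(M)$ on $D_2$. Its derivatives of orders $1$ to $J$ are therefore $O(M)$ on $D_3$, and those of $\mathcal B$ are $O(1)$. It follows that $\log|f^{(k)}|\le\R\phi+O(\log M)$ on $D_3$, for $k<J$. Inserting this in \eqref{cramer} gives
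\begin{equation*}
\R(g_j-\phi)\le O(\log M)-\log|\Delta|\qquad\text{on }D_3 .
\end{equation*}
The left side is harmonic. Averaging over small discs and using \eqref{Delta}, we obtain
\begin{equation}\label{above}
\R(g_j-\phi)\le O(\log M)\qquad\text{on $D_4$, for every $j$}.
\end{equation}

By Lemma \ref{lem1}(c), there is a point of $K$ where $\log|\mathcal B|\ge-O(A)$. As $\mathcal B=\sum_jP_je^{g_j-\phi}$, some index $l$ has $\R(g_l-\phi)\ge-O(A)$ at that point. By \eqref{above} and Lemma \ref{lem1}(a), this holds throughout $D_5$. Hence $\R(g_j-g_l)\le O(A)$ on $D_5$ for every $j$. A last application of Lemma \ref{lem1}(a) gives
\begin{equation*}
|g_j(s)-g_l(s)|\ll A+|g(s')|\qquad(s,s'\in K).
\end{equation*}
Since $g_1=0$, the lemma follows.
\end{proof}

We now carry this information across to the half-plane of absolute convergence. This is where the constant $\kappa$ arises.

\begin{lemma}\label{lem7}
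Fix $\sigma_1\le\alpha_0<\alpha<\sigma_2<1$ and $\kappa'>\kappa$. Let $M\ge16$ and $h=\frac12\kappa'\log\log M+3$. If $\|g\|_{S(\alpha_0,\tau,h)}\le M$ and $N'(\tau-h,2h)\le\nu$, then
\begin{equation*}
|g(\sigma+i\tau)|\le(\nu+\log M)^C\qquad(\sigma\ge\alpha).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\alpha_0<\alpha_1<\alpha<\beta<\sigma_2$ and $b>1$ with $w=b-\beta\le\pi\kappa'/2$. The function $u=\log^+|g|$ is subharmonic and at most $\log M$, and $u\ll1$ for $\R s\ge b$. Put $A=\nu+\log M$ and $V=u(\alpha+i\tau)$. Applying Lemma \ref{lem6} along a chain of $O(h)$ rectangles, and noting that $h\ll\log A$, we get
\begin{equation*}
u\le V+O(\log A)\qquad\text{on }[\alpha_1,\beta]\times[\tau-h+1,\tau+h-1].
\end{equation*}
Consider the rectangle $[\beta,b]\times[\tau-h+1,\tau+h-1]$. Seen from a point with $|\I s-\tau|\le1$, its horizontal sides have harmonic measure
\begin{equation*}
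\ll e^{-\pi h/w}\le1/\log M .
\end{equation*}
They therefore contribute $O(1)$ to the harmonic majorant of $u$. We conclude that
\begin{equation}\label{channel}
u\le V+O(\log A)\qquad\text{on }[\alpha_1,\infty)\times[\tau-1,\tau+1].
\end{equation}
The right side of $[\alpha_1,b]\times[\tau-1,\tau+1]$ has a fixed harmonic measure $\vartheta>0$ at $\alpha+i\tau$. Hence $V\le(1-\vartheta)V+O(\log A)$. So $V\ll\log A$, and \eqref{channel} gives the result.
\end{proof}

When the strip reaches the line $\R s=1$, no a priori bound is needed.

\begin{lemma}\label{lem8}
Let $\sigma_2\ge1$, and fix $\sigma_1\le\alpha_0<\alpha<\sigma_2$. If $S(\alpha_0,\tau,2)$ is regular and $N'(\tau-2,4)\le\nu$, then $|g(\sigma+i\tau)|\ll\nu+1$ for $\sigma\ge\alpha$.
\end{lemma}

\begin{proof}
This is trivial if $\alpha>1$. Otherwise, decreasing $\alpha$ and $\sigma_2$, we may assume that $\alpha<1=\sigma_2$. Put $V=|g(\alpha+i\tau)|$ and $r_0=(\alpha-\alpha_0)/3$. For $r_0\le r\le2r_0$ let
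\begin{equation*}
S_r=S(\alpha_0+r,\tau,2-r),\qquad M(r)=3+\|g\|_{S_r}<\infty .
\end{equation*}
Let $r_0\le r<r+2d\le2r_0$. For $s\in S_{r+d}$ with $\R s\ne1$ we have
\begin{equation*}
|g(s)|\le\big(d\min(1,|1-\R s|)\big)^{-C}\big(\nu+V+\log M(r)\big).
\end{equation*}
This follows from Lemma \ref{lem6} if $\R s<1$, and from absolute convergence if $\R s>1$. Averaging the subharmonic function $\log^+|g|$ over discs of radius $d$ removes the singularity at $\R s=1$. For a fixed $C_1$ we get
\begin{equation*}
M(r+2d)\le d^{-C_1}\big(\nu+V+\log M(r)\big).
\end{equation*}
Let $m$ be the supremum of $(r'-r_0)^{2C_1}M(r')$ over $r_0<r'\le2r_0$. Apply the last inequality with $r+2d=r'$ and $r=(r_0+r')/2$, and use $\log M(r)\le\sqrt{M(r)}$. This gives $m\ll\nu+V+\sqrt m$, whence
\begin{equation*}
M(2r_0)\ll\nu+V+1 .
\end{equation*}
Since $g$ is bounded on $\R s=2$, the two-constants theorem gives $V\ll M(2r_0)^{1-\vartheta}$ for a fixed $\vartheta>0$. Therefore $M(2r_0)\ll\nu+1$.
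\end{proof}

\begin{lemma}\label{lem9}
For each $0<\eps<1$ there are $\alpha_0\in(\sigma_1,\sigma_2)$ and $H_0$ with the following property. If $H\ge H_0$, $M\ge16$ and $\|g\|_{S(\alpha_0,t+H/2,H/2)}\le M$, then
\begin{equation*}
N(t,H)\ge c\,\big\{(1-\eps)H-\kappa\log\log M\big\}.
\end{equation*}
The same holds with $N'$ and $c'$.
\end{lemma}

\begin{proof}
The two cases have the same proof, and we may assume $c>0$. By monotone convergence, we can fix $\sigma_1<\alpha_0<\alpha_1<\dots<\alpha_5<\sigma_2$ such that $R=(\alpha_5,\sigma_2)\times(0,1)$ satisfies $\E N_{F_\omega}(R)>(1-\eps/4)c$. Suppose that there is a sequence of counterexamples with $H\to\infty$. Along it,
\begin{equation*}
N'(t,H)\le cH,\qquad\kappa\log\log M\le(1-\eps)H .
\end{equation*}
Put $U=\log H$.

Suppose first that $\sigma_2<1$. We use Lemma \ref{lem7} with $\kappa'=(1+\eps/2)\kappa$. Remove a piece of length $\frac12\kappa'\log\log M+3$ from each end of $[t,t+H]$. For $\R s\ge\alpha_1$ and $\I s$ in what remains, the lemma gives
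\begin{equation*}
|g(s)|\le(cH+\log M)^C\le e^{O(H)}.
\end{equation*}
Remove a further $O(\log H)$ from each end and apply the lemma again, with this new bound in place of $M$. We get $|g(s)|\le H^{O(1)}$ for $\R s\ge\alpha_2$. Finally remove $2U$ from each end, and call the resulting interval $I$. If $\sigma_2\ge1$, let $I=[t+2U,t+H-2U]$. In both cases
\begin{equation}\label{length}
|I|\ge(1-\eps/2)H-\kappa\log\log M-O(\log H)\ge\eps H/3 .
\end{equation}

Let $\tau$ be uniform on $I$, and let $E$ be the event $N'(\tau-2U,4U)\le U^2$. The mean of $N'(\tau-2U,4U)$ is at most $4UcH/|I|\ll U$, so $\Prob(E)\to1$. On $E$ we have
\begin{equation*}
\|g\|_{S(\alpha_3,\tau,U)}\le U^{O(1)}.
\end{equation*}
If $\sigma_2<1$, this follows from a third application of Lemma \ref{lem7}, in which $h\ll\log\log H$. If $\sigma_2\ge1$, it follows from Lemma \ref{lem8}. So Lemmas \ref{lem5} and \ref{lem4} apply, with $D=(\alpha_4,\sigma_2+1)\times(-2,2)$. For large $H$ they give
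\begin{equation*}
N(t,H)\ge\int_IN_F(R+i\tau)\,d\tau\ge(1-\eps/4)\,c\,|I| .
\end{equation*}
In view of \eqref{length}, this is a contradiction.
\end{proof}

\section{Proof of Theorem 2}

We may assume $\eps<1$. Cut the interval $(t,t+H)$ at the ordinates of the points counted by $Z(t,H)$. This produces at most $1+Z(t,H)$ intervals $(t',t'+H')$, and the corresponding half-strips in $\R s>\sigma_1$ are regular. It suffices to show that each of them satisfies
\begin{equation*}
N(t',H')\ge c\,\big\{(1-\eps)H'-\kappa\log_3T-C_\eps\big\}.
\end{equation*}
Take $\alpha_0$ and $H_0$ from Lemma \ref{lem9}. The inequality is trivial for $H'\le H_0+4$, once $C_\eps$ is large. For larger $H'$, Lemma \ref{lem2}(i) gives $|g(s)|\le M=C\log T$ for $\R s>\alpha_0$ and $t'+1<\I s<t'+H'-1$. Since $\log\log M\le\log_3T+O(1)$, the inequality follows from Lemma \ref{lem9}. The same argument applies to $N'$.

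\section{Preparation for Theorem 3}

We first determine how many primes suffice to imitate a given function on a long rectangle.

\begin{lemma}\label{lem10}
Fix $1/2<\alpha<\beta<1$, $0<w<1-\beta$ and $0<\xi\le1/2$. For large $H$ put
\begin{equation*}
h=\xi H,\qquad\lambda=e^{\pi h/w},\qquad K=[\alpha,\beta]\times[-2,H+2].
\end{equation*}
Let $\Phi$ be entire. Suppose that $|\Phi(s)|\le H$ for $0\le\R s\le1$, and that $|\Phi(s)|\le e^{-3H}$ if in addition $h<\I s<H-h$. Let $(a,q)=1$. Then there are complex numbers $z_p$ with $|z_p|\le1/2$, indexed by the primes $p\equiv a\pmod q$ with $H<\log p\le\lambda$, such that
\begin{equation*}
\Big|\Phi(s)-\sum_pz_pp^{-s}\Big|\le e^{-H}\qquad(s\in K).
\end{equation*}
\end{lemma}

\begin{proof}
For a complex measure $\mu$ on $K$, put $\hat\mu(x)=\int e^{-xs}d\mu(s)$. The admissible sums form a compact convex subset of $C(K)$. By the Hahn--Banach theorem, its distance from $\Phi$ is
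\begin{equation*}
\sup_{\|\mu\|\le1}\Big(\Big|\int\Phi\,d\mu\Big|-\frac12\sum_p|\hat\mu(\log p)|\Big).
\end{equation*}
It is therefore enough to prove that $|\int\Phi\,d\mu|\le e^{-H}$ whenever $\|\mu\|\le1$ and $\sum_p|\hat\mu(\log p)|\le2H$.

Let $H\le x\le\lambda-1$ and $k=\lceil20x\rceil$. We have $|\hat\mu^{(k+1)}|\le(2H)^{k+1}$ on $[0,\infty)$. So on $[x,x+1]$ the function $\hat\mu$ differs from a polynomial of degree at most $k$ by no more than $(2H)^{k+1}/(k+1)!\le e^{-2x}$. Let $m$ be the maximum modulus of this polynomial on $[x,x+1]$. By Markov's inequality its derivative is at most $2k^2m$ there, so its modulus is at least $m/2$ on a subinterval of length $1/(4k^2)$. By the prime number theorem for progressions, with the classical error term, this subinterval contains $\gg e^xx^{-3}$ of our numbers $\log p$. Thus $m\ll Hx^3e^{-x}$, and
\begin{equation}\label{decay}
\hat\mu(x)\ll x^4e^{-x}\qquad(H\le x\le\lambda).
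\end{equation}

For $z\notin K$ define
\begin{equation*}
\Psi(z)=\int\frac{e^{\lambda(z-s)}}{z-s}\,d\mu(s)=\int\frac{d\mu(s)}{z-s}+\int_0^\lambda\hat\mu(x)e^{xz}\,dx .
\end{equation*}
Fix $\beta<\beta_1<\beta_2<\beta_3<\beta_4<1$ with $w'=\beta_3-\beta_2>w$, and consider the ring-shaped domain
\begin{equation*}
\Omega=\big((0,\beta_4)\times(-4,H+4)\big)\setminus\big([1/2,\beta_1]\times[-3,H+3]\big).
\end{equation*}
The second formula for $\Psi$, together with \eqref{decay} and the trivial bound $|\hat\mu(x)|\le e^{-x/2}$, gives $|\Psi|\le e^H$ on $\overline\Omega$. The first formula gives $|\Psi|\le2e^{-\lambda/2}$ on $\R z=0$. If $\varpi(z)$ denotes the harmonic measure in $\Omega$ of the side $\R z=0$, then
\begin{equation}\label{twoconst}
\log|\Psi(z)|\le H-\tfrac12\lambda\,\varpi(z)\qquad(z\in\Omega).
\end{equation}

Let $\Gamma$ be the boundary of $[1/4,(\beta_2+\beta_3)/2]\times[-7/2,H+7/2]$. At a point $1/4+it$ of $\Gamma$, comparison with the rectangle $(0,1/2)\times(t-1/2,t+1/2)$ gives $\varpi\gg1$. By Harnack's inequality, $\varpi\gg1$ also on the two segments $[1/4,\beta_3]\times\{-7/2,H+7/2\}$. The maximum principle in $[\beta_2,\beta_3]\times[-7/2,H+7/2]$ then gives
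\begin{equation*}
\varpi(\sigma+it)\gg\sin\Big(\frac{\pi(\sigma-\beta_2)}{w'}\Big)\,
\frac{\cosh\big(\pi(t-H/2)/w'\big)}{\cosh\big(\pi(H+7)/(2w')\big)}
\end{equation*}
in that rectangle. Consequently $\varpi\gg e^{-\pi h/w'}$ at all points of $\Gamma$ with $\I z\le h$ or $\I z\ge H-h$. Since $w'>w$, \eqref{twoconst} gives $|\Psi|\le e^{-3H}$ at these points. On the rest of $\Gamma$ we have $|\Phi|\le e^{-3H}$. Thus $|\Phi\Psi|\le e^{-2H}$ on all of $\Gamma$. By Cauchy's formula,
\begin{equation*}
\Big|\int\Phi\,d\mu\Big|=\Big|\frac1{2\pi i}\int_\Gamma\Phi(z)\Psi(z)\,dz\Big|\le e^{-H}.\qedhere
\end{equation*}
\end{proof}

The numbers $z_p$ will be realized as mean values of $p^{-i\tau}$, by means of a Riesz product.

\begin{lemma}\label{lem11}
Fix $1/2<\alpha'<\alpha$. Let $T$ be large, let $2\le y\le Y\le\sqrt{\log T}$, and let $|z_p|\le1/2$ for $y<p\le Y$. Let $\tau\in[T,2T]$ be random, with density proportional to
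\begin{equation*}
\prod_{y<p\le Y}\big(1+2\R(z_pp^{i\tau})\big).
\end{equation*}
\begin{enumerate}
\item[(a)] Every event $E$ has Lebesgue measure at least $2^{-Y}T\,\Prob(E)$.
\item[(b)] For distinct $m,n\le y$ we have $\E(m/n)^{i\tau}\ll T^{-1/2}$. For $1\le y'\le y$ and any real $k$,
\begin{equation*}
\E\sup_{S(\alpha,\tau+k,2)}|g_{j,y}-g_{j,y'}|^2\ll(y')^{-\delta}.
\end{equation*}
\item[(c)] The event $E_0$ that $\|g\|_{S(\alpha',\tau,\log T)}\le\log^2T$ has probability $1-o(1)$. For $1\le h\le\frac12\log T$,
\begin{equation*}
\E\bigg[1_{E_0}\sup_{s\in S(\alpha,0,h)}\Big|(g_j-g_{j,y})(s+i\tau)-\sum_{y<p\le Y}\frac{b_j(p)z_p}{p^s}\Big|^2\bigg]\ll hy^{-\delta}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
The product lies between $0$ and $2^{Y-1}$. It expands into $T^{o(1)}$ terms $r^{i\tau}$ with coefficients of modulus at most $1$, where $r$ is a ratio of integers not exceeding $4^Y=T^{o(1)}$. Its integral is therefore $(1+o(1))T$, which gives (a). Integrating term by term, we also find that
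\begin{equation}\label{tilt}
\E\,m^{-i\tau}n^{i\tau}=\E\,\tilde\omega(m)\overline{\tilde\omega(n)}+O(T^{-1/2})\qquad(m,n\le T^{1/4}).
\end{equation}
Here $\tilde\omega$ is completely multiplicative, with independent values at the primes. The value $\tilde\omega(p)$ has density $1+2\R(z_p\overline\zeta)$ on the circle $|\zeta|=1$ if $y<p\le Y$, and is uniform otherwise. This and \eqref{sup} give (b).

The first part of (c) follows from (a) and Lemma \ref{lem2}(ii). On $E_0$, Lemma \ref{lem3} lets us replace $g_j$ by $g_j^X$, with $X=(\log T)^{B'}$ and error $O(1/\log T)$. Now $\E\tilde\omega(p)=z_p$ for $y<p\le Y$, and $\tilde\omega$ has mean $0$ at every other prime power. Hence
\begin{equation*}
\sum_{y<n\le X}\frac{b_j(n)v(n/X)\tilde\omega(n)}{n^s}-\sum_{y<p\le Y}\frac{b_j(p)z_p}{p^s}
\end{equation*}
is a sum of independent centred terms, one for each prime. Its mean square is $\ll\sum_{n>y}n^{-2\R s}$. By \eqref{tilt}, the same bound holds with $n^{-i\tau}$ in place of $\tilde\omega(n)$. Now apply \eqref{sup}.
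\end{proof}

\section{Proof of Theorem 3}

We have $c=c'>0$ by Theorem \ref{thm1}. Since $N'\le N$, it suffices to prove the upper bound for $N'$ and the lower bound for $N$. Let $\eps_1\in(0,\eps)$ be small and fixed.

For the upper bound, define $M$ by $\kappa\log\log M=(1-\theta-2\eps_1)H$. Then $M\le\log T$. By Lemma \ref{lem9} with $\eps_1$ in place of $\eps$, the inequality $N'(t,H)\le\theta cH$ implies $\|g\|_{S(\alpha_0,t+H/2,H/2)}>M$. By Lemma \ref{lem2}(ii), the proportion of such $t$ is $O(He^{-\delta M})$, as required.

We turn to the lower bound. Assume that $(*)$ holds for $P_1$. We shall make the term $P_1L_1$ dominate near both ends of the interval, and leave the middle undisturbed.

\medskip\noindent\emph{The construction.}
Fix $1/2<\alpha<\sigma_1$, $\sigma_2<\beta<1$ and $w<1-\beta$. If $\theta=0$, put $\xi_0=\xi=1/2$. If $\theta>0$, fix $(1-\theta)/2<\xi_0<\xi<1/2$. In either case we can choose these numbers so that
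\begin{equation}\label{choice}
\frac{\pi\xi}{w}<(1+\eps_1)\frac{1-\theta}{\kappa}.
\end{equation}
Put $h_0=\xi_0H$. If $\theta=0$, let $\Phi(s)=H^{3/4}$. If $\theta>0$, let
\begin{equation*}
\Phi(s)=H^{3/4}\Big\{\exp\big(-e^{-is-h_0}\big)+\exp\big(-e^{is+H-h_0}\big)\Big\}.
\end{equation*}
In the latter case let $s=\sigma+it$ with $0\le\sigma\le1$. Since $\cos\sigma>1/2$, we have $|\Phi(s)|\le2H^{3/4}$, and
\begin{align}
\R\Phi(s)&\ge\tfrac12H^{3/4}&&\text{if } t\le h_0-1\text{ or }t\ge H-h_0+1,\label{ends}\\
|\Phi(s)|&\le2H^{3/4}\exp(-e^d/2)&&\text{if } h_0+d\le t\le H-h_0-d .\label{middle}
\end{align}
So in both cases Lemma \ref{lem10} applies to $\overline{\psi_1(a)}\,\Phi/\varphi(q)$, for each reduced class $a$. With $K$ and $\lambda$ as in that lemma, put $y=e^H$ and $Y=e^\lambda$. By orthogonality of characters, the resulting $z_p$ satisfy
\begin{equation*}
\sum_{y<p\le Y}\frac{b_j(p)z_p}{p^s}=-\Phi(s)+O(e^{-H})\qquad(s\in K,\ j\ge2).
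\end{equation*}
By \eqref{choice}, $\log\log Y\le(1-\eps^2)\log_3T$, so that $Y\le\sqrt{\log T}$. Let $\tau$ be as in Lemma \ref{lem11}. By part (a) of that lemma and \eqref{choice}, it is enough to prove that
\begin{equation}\label{goal}
\Prob\big(N(\tau,H)\le\theta cH\big)\gg1 .
\end{equation}

For integers $0\le k\le H$, let $d_k$ be the distance from $k$ to the set $\{h_0,H-h_0\}$, and put
\begin{equation*}
e_k=d_k+\log H,\qquad W_k=\max_j\sup_{S(\alpha,\tau+k,2)}|g_{j,y}| .
\end{equation*}
Lemma \ref{lem11}(b) gives $\E W_k^2\ll1$, and we have $\sum_ke_k^{-4/3}=o(1)$. By Chebyshev's inequality and Lemma \ref{lem11}(c), there is an event $E\subset E_0$ of probability $1-o(1)$ on which $W_k\le e_k^{2/3}$ for all $k$, and
\begin{equation}\label{good}
g_j(s+i\tau)=g_{j,y}(s+i\tau)-\Phi(s)+O(e^{-\delta H})\qquad(s\in K,\ j\ge2).
\end{equation}

\medskip\noindent\emph{The ends.}
From now on we work on $E$. As $W_k\ll H^{2/3}$, we have $f(s+i\tau)=P_1(s+i\tau)+o(1)$ at all points of $K$ where $\R\Phi(s)\ge H^{3/4}/2$. By $(*)$, it follows that $|f(s+i\tau)|\gg1$ at those of them with $\sigma_1\le\R s\le\sigma_2$. For $\theta=0$ this proves \eqref{goal}.

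Now let $\theta>0$. Put $Q_k=\overline Q+i(\tau+k)$ and $\nu_k=N_F(Q_k)$. By \eqref{ends}, we have $|f|\gg1$ on $Q_k$, and so $\nu_k=0$, when $k\le h_0-2$ or $k\ge H-h_0+1$.

\medskip\noindent\emph{The transitions.}
Consider the $k$ with $d_k\le2\log\log H$. By \eqref{good}, the function $u=fe^{-CH^{3/4}}$ satisfies $|u|\le1$ on $K+i\tau$, for a suitable $C$. If $\max_{Q_k}|u|\ge e^{-A}$, then Lemma \ref{lem1}(b) gives
\begin{equation*}
\nu_{k\pm1}\ll A,\qquad\max_{Q_{k\pm1}}|u|\ge e^{-O(A)}.
\end{equation*}
Start from one of the zero-free boxes, where $A\ll H^{3/4}$, and take $O(\log\log H)$ steps. We obtain $\nu_k\le H^{3/4}(\log H)^{O(1)}$. These $k$ therefore contribute $o(H)$ zeros in all.

\medskip\noindent\emph{The middle.}
There remain the $k\in(h_0,H-h_0)$ with $d_k>2\log\log H$. Let $D=(\alpha,\beta)\times(-2,2)$ and $D_k=D+i(\tau+k)$. By \eqref{middle} and \eqref{good},
\begin{equation}\label{close}
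g_j-g_{j,y}\ll e^{-\delta e_k}\qquad\text{on }D_k .
\end{equation}
The function $f_y=\sum_jP_je^{g_{j,y}}$ is $O(e^{W_k})$ on $S(\alpha,\tau+k,2)$. By \eqref{base}, $|f_y|\gg1$ on $\R s=\sigma_*$ when $y$ is large. Lemma \ref{lem1}(b) thus gives
\begin{equation*}
\max_{Q_k}|f_y|\ge e^{-O(1+W_k)}.
\end{equation*}
By \eqref{close}, $f-f_y\ll e^{W_k-\delta e_k}$ on $D_k$. Since $W_k\le e_k^{2/3}$, the same lower bound holds for $\max_{Q_k}|f|$, while $f\ll e^{W_k}$ on $D_k$. Applying Lemma \ref{lem1}(b) in $D_k$, we get $\nu_k\ll1+W_k$. Hence $\E[1_E\nu_k^2]\ll1$.

By \eqref{close} and Lemma \ref{lem11}(b), the hypotheses of Lemma \ref{lem4} hold for $\tau+k$, however $k$ is chosen in the present range. As $\bar c=c$, we conclude that $\E[1_E\nu_k]\le c+o(1)$, uniformly in these $k$. Adding the three contributions gives
\begin{equation*}
\E\big[1_EN(\tau,H)\big]\le(1-2\xi_0+o(1))\,cH .
\end{equation*}
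Since $1-2\xi_0<\theta$, Markov's inequality yields \eqref{goal}.

\section{Proof of Theorems 4 and 5}

\begin{proof}[Proof of Theorem \ref{thm4}]
(i) Here $Z(t,H)=0$ for $t\ge0$, so Theorems \ref{thm1} and \ref{thm2} give the lower bound for $N'$, and hence for $N$. For the upper bound we may pass to a sequence along which $\kappa\log_3T/H$ tends to a limit $\ell\in[0,\infty]$. If $\ell=0$, it suffices to note that, by Theorem \ref{thm1},
\begin{equation*}
\frac1T\int_T^{2T}N(t,H)\,dt=\frac1T\int_0^HN(T+u,T)\,du=cH+o(H).
\end{equation*}
If $\ell>0$, then $\sigma_2<1$. For every $\theta\in[0,1)$ with $\theta>1-\ell$, Theorem \ref{thm3} provides a $t\in[T,2T]$ with $N(t,H)\le\theta cH$.

(ii) Apply Theorem \ref{thm2} to the strip $\max(\sigma_1,\Theta)<\R s<\sigma_2$, which has the same $\kappa$. For this strip $c'>0$, and $Z(t,H)=0$ when $t\ge0$. Hence $(1-\eps)G(T)\le\kappa\log_3T+C_\eps$ for each $\eps>0$. The matching lower bound under $(*)$ is the case $\theta=0$ of Theorem \ref{thm3}, applied with $T/3$ in place of $T$.
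\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
(i) We may assume $\sigma_2<1$. Fix $\sigma_0\in(\sigma_1,\sigma_2)$ and a reduced class $a$ with $\psi_2(a)\ne\psi_1(a)$. Use Lemma \ref{lem11} with $\alpha=\sigma_1$, $y=2$ and $Y=\sqrt{\log T}$, taking $z_p=1/2$ for $p\equiv a\pmod q$ and $z_p=0$ otherwise. It gives a $\tau\in[T,2T]$ with
\begin{equation*}
\|g\|_{S(\sigma_1,\tau,\log T)}\le\log^2T,\qquad|g_2(\sigma_0+i\tau)|\gg\frac{Y^{1-\sigma_0}}{\log Y}.
\end{equation*}
By Lemma \ref{lem7} with $M=\log^2T$, we must have $N'(\tau-h,2h)\ge(\log T)^\delta$ for some $h\ll\log_3T$. The claim follows by the pigeonhole principle.

(ii) Fix $\Theta<\alpha'<\alpha<\sigma_1$ and put $U=\log t$. Lemma \ref{lem2}(i) gives $\|g\|_{S(\alpha',\tau,U)}\le U^2$ for all $\tau\in[t,t+H]$. If $B$ is large enough, Lemma \ref{lem5} applies to this interval. Lemma \ref{lem4} and \eqref{jensen} then give
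\begin{equation*}
(c'-o(1))H\le N'(t,H)\le N(t,H)\le(\bar c+o(1))H .
\end{equation*}
Under $(*)$ we have $c'=c=\bar c$.
\end{proof}

\begin{remark}
Here is the example showing that $(*)$ cannot be replaced by coprimality of the $P_j$. Let $\Theta\le\sigma_1<\sigma_2<1$, let $\beta$ be the midpoint of $[\sigma_1,\sigma_2]$, and put $r=(\sigma_2-\sigma_1)/2$. Take
\begin{equation*}
F(s)=(1-2^{\beta-s})L_1(s)+(1-2^{\beta+d-s})^2L_2(s).
\end{equation*}
A theorem of Gol'dberg (see \cite{BE}) provides an absolute constant $A_0\in(0,1)$ with the following property. A function holomorphic in $|z|<r$ cannot have exactly one zero and exactly two $1$-points, counted with multiplicity, all lying in $|z|<A_0r$. Let $0<d<A_0r$. If $F$ had no zero in the disc of radius $r$ about $\beta+2\pi ik/\log2$, where $k\in\mathbb Z$, then $(1-2^{\beta-s})L_1(s)/F(s)$ would contradict this theorem. So $F$ vanishes in each of these discs, and $G(T)$ is bounded.
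\end{remark}

\end{document}
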